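# Intrinsic Instability of the Polarization Echo in Dipolar Spin Networks: A rigorous approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** NMR experiments suggest that the attenuation of a polarization echo (PE) is governed by the reversible dipolar dynamics. We prove this for dipolar spins 1/2 on trees of large coordination. In a closed system, static random fields of strength ε destroy the echo in a time of order ln(1/ε). It then decays exponentially, with a rate bounded below independently of ε. With relaxation at rate γ and n cycles of forward and backward evolution, the half-life is of order n ln(1+1/nγ), which describes the whole crossover to bare relaxation. We also show that on any network, crystals included, growth of the unperturbed operator forces the closed-system echo to decay.

---

This letter gives a proof that a time-independent two-body spin Hamiltonian can turn an arbitrarily weak perturbation into a decay at a finite rate. Loschmidt's reversal became an experiment with the inversion of the dipolar interaction [1] and the detection of a local PE [2]. Usaj, Pastawski and Levstein [3] then divided the evolution into n forward and backward cycles. They found a Gaussian attenuation whose characteristic time grows linearly with n and, in cobaltocene, a crossover to the exponential set by paramagnetic relaxation. They attributed this to an instability of the many-body dynamics.

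Perturbation-independent decay was later derived semiclassically for one particle [4] and observed in adamantane [5], although exponential sensitivity in lattices of spins 1/2 has been disputed [6]. Schuster and Yao [7] related the noisy echo to the size of the evolving operator. They predicted a noise-independent rate for exponential growth, and conjectured that size also controls Hamiltonian perturbations. Weak-noise relaxation has been linked to Ruelle–Pollicott resonances [8]. Closest to our problem, Liu and Zhang [9] obtained the n-cycle echo from scramblon theory, which assumes a growing collective mode, and checked it in the SYK model. Light-cone theorems [10] bound growth from above, so they cannot show that an echo decays. Growth on trees has been established in imaginary time and for random circuits [11]. We know of no earlier proof of the echo instability for a fixed dipolar Hamiltonian.

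We take the truncated dipolar Hamiltonian

$$H=\tfrac12\sum_{\langle xy\rangle}J_{xy}\sum_{a=1}^3 g_a\sigma_x^a\sigma_y^a,\qquad g=(-1,-1,2),$$

and write $\mathcal J=\max_x\sum_y|J_{xy}|$. Operators are vectors with product $\langle X,Y\rangle={\rm Tr}X^\dagger Y/{\rm Tr}1$, and $L=[H,\cdot\,]$. The local polarization $\sigma=\sigma_0^3$ evolves into $u(t)=e^{-iLt}\sigma$. The *size* $N$ counts the non-identity factors of a Pauli string. Put

$$\bar N(t)=\langle u,Nu\rangle,\qquad p_t(K)=\|1_{N\le K}\,u(t)\|^2 .$$

In the closed system the forward Hamiltonian is $H+\Sigma$ and the backward one is $-H$. Here $\Sigma=\frac\varepsilon2\sum_x\vec\xi_x\cdot\vec\sigma_x$, and the $\vec\xi_x$ are static, independent and uniform on the unit sphere. As in [3], the PE amplitude is

$$M(t)=\langle u(t),u'(t)\rangle,\qquad u'(t)=e^{-iL't}\sigma,\qquad L'=[H+\Sigma,\cdot\,].$$

Below, $\mathbb E$ averages over the fields and $C$ denotes universal constants.

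**Theorem 1.** *On any finite network, for $0<\varepsilon\le\mathcal J$ and $K\ge1$,*

$$\mathbb EM\ge1-\frac{\varepsilon^2}{3}\Big(\int_0^t\bar N^{1/2}ds\Big)^2,\qquad (\mathbb EM^2)^{1/2}\le p_t(K)^{1/2}+C\Big(\frac{\mathcal J^2}{\varepsilon^2K}\Big)^{1/10}.\tag1$$

Thus the echo is small whenever the unperturbed operator is much larger than $\mathcal J^2/\varepsilon^2$. No chaos hypothesis is needed. In a three-dimensional crystal, $\mathcal J$ grows only logarithmically with the number of spins.

Call a network *η-branched* if it is an infinite tree of degree at most $z$, with $\sum_yJ_{xy}^2=1$ at every site and $|J_{xy}|\le\eta$. The normalization makes the dipolar time the unit of time. An example is the Bethe lattice with $J_{xy}=\pm z^{-1/2}$ and arbitrary signs. We cut the tree at distance $\ell$ from site 0 and let $\ell\to\infty$ at fixed time. This limit exists for bounded finite-range Hamiltonian or Lindblad dynamics on graphs of bounded degree [12].

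**Theorem 2.** *There are universal $\eta_0,\mu,\theta_0>0$ such that on every η-branched network with $\eta\le\eta_0$, for $K\ge1$ and $0<\varepsilon\le1$,*

$$p_t(K)\le C(Ke^{-\mu t})^{4/5},\tag2$$

$$1-\varepsilon^2e^{16t}\le\mathbb EM(t)\le(\mathbb EM(t)^2)^{1/2}\le Ce^{-(t-t_\varepsilon)/T_3},\tag3$$

*where $t_\varepsilon=(2/\mu)\ln(\mathcal J/\varepsilon)$ and $T_3=20/\mu$. For almost every choice of the fields, $M(t)=O(e^{-t/3T_3})$.*

For the cycled experiment we let each spin relax isotropically at rate γ. A forward period of length $\tau=t/n$ is $\Phi=e^{\tau(-iL-\gamma N)}$, and a backward period of equal length is $\Phi^\dagger$. The echo is $M_n(t)=\langle\sigma,(\Phi^\dagger\Phi)^n\sigma\rangle$. Its half-life $\tau_n$ is the first time at which it reaches 1/2.

**Theorem 3.** *On the same networks, for $0<\gamma\le\theta_0/2$ and all $n\ge1$,*

$$\exp\Big[-\frac{n\gamma}{8}(e^{16\tau}-1)\Big]\le M_n(t)\le\exp\Big[-\frac{2n}5\int_0^{\tau/2}\min(\gamma e^{\mu s},\theta_0)\,ds\Big],\tag4$$

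$$\frac n{16}\ln\Big(1+\frac5{n\gamma}\Big)\le\tau_n\le\frac{2n}\mu\ln\Big(1+\frac{2\mu}{n\gamma}\Big).\tag5$$

*Moreover, $M_n(t)\to e^{-2\gamma t}$ as $n\to\infty$, and $M_1(t)\ge\frac14e^{-(4\gamma+32z)t}$.*

The proof has five steps. Step C uses Mourre's idea of a positive commutator [13]. Steps D and E adapt complex dilation and the escape-function weights of classical hyperbolic dynamics [14].

**A)** *Operators as a lattice gas.* We use the size representation reviewed in [10]. A site is empty, $|0\rangle$, if it carries the identity, and occupied, $|a\rangle$, if it carries $\sigma^a$. Define

$$n_x=1-|0\rangle\langle0|,\qquad b_a=|0\rangle\langle a|,\qquad S_a|c\rangle=i\epsilon_{acd}|d\rangle,\qquad S_a|0\rangle=0 .$$

Left and right multiplication by $\sigma^a$ are $b_a+b_a^\dagger\pm S_a$. Hence $L=L_++L_+^\dagger$, where

$$L_+=\sum_{\langle xy\rangle}J_{xy}\sum_ag_a\big(S_a^yb_a^{x\dagger}+b_a^{y\dagger}S_a^x\big)$$

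raises $N=\sum_xn_x$ by one. Since $S_a^yb_a^{x\dagger}=n_xS_a^yb_a^{x\dagger}n_y$,

$$|\langle\psi',L_+\psi\rangle|\le4\sum_{x,y}|J_{xy}|\,\|n_x\psi'\|\,\|n_y\psi\|\le4\mathcal J\|N^{1/2}\psi'\|\,\|N^{1/2}\psi\|.\tag6$$

Root the tree at 0 and let $|x|$ be the depth. Cauchy–Schwarz over the children of each site gives

$$\sum_{x,y}|J_{xy}|\alpha_x\alpha'_y\le2\|\alpha\|_2\|\alpha'\|_2 .\tag7$$

For $\Omega_\rho=\sum_x\rho^{|x|}n_x$ with $\rho\ge1$, it follows that $|\langle[L,\Omega_\rho]\rangle|\le16\sqrt\rho\,\langle\Omega_\rho\rangle$. Here $\langle X\rangle=\langle\psi,X\psi\rangle$, without normalization. Relaxation only decreases $\langle\Omega_\rho\rangle$. Starting from σ, after any forward and backward periods of total length $t$, we therefore have

$$\langle\Omega_\rho\rangle\le e^{16\sqrt\rho\,t}.\tag8$$

Let $N_\partial$ count the occupied sites at depth $\ell$. We may add an absorbing term $-N_\partial$ to the generator without changing the limit $\ell\to\infty$. Indeed, the difference δ between the original solution ψ and the modified one obeys

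$$\tfrac12\tfrac d{dt}\|\delta\|^2\le-\|N_\partial^{1/2}\delta\|^2+\|N_\partial^{1/2}\delta\|\,\|N_\partial^{1/2}\psi\|\le\tfrac14\langle N_\partial\rangle\le4^{-\ell}e^{32t},$$

by (8) with $\rho=4$.

**B)** *Size controls the echo.* Write $L'=L+\varepsilon V$, with $V=\sum_x\vec\xi_x\cdot\vec S^x$. Then $1-M=\frac12\|u-u'\|^2$, and Duhamel's formula gives $\|u-u'\|\le\varepsilon\int_0^t\|Vu\|ds$. Since $\mathbb E\|Vu\|^2=\frac23\bar N$, the first bound in (1) follows.

The second rests on two conservation laws:

$$\|Lu(t)\|=\|L\sigma\|\le C\mathcal J,\qquad\|L'u'(t)\|=\|L'\sigma\|\le C\mathcal J .$$

On large operators $L'-L$ is typically large, so two vectors obeying these bounds must be nearly orthogonal. To make this precise we may assume $K\ge\mathcal J^2/\varepsilon^2$, since otherwise the claim is trivial.

For $k=2^jK$ with $j\ge0$, let $\chi_k$ be the tent function with support $[k/2,2k]$ and $\chi_k(k)=1$. Put $v=\chi_k(N)u$. These vectors sum to $u$, up to a remainder of norm at most $p_t(K)^{1/2}$. The slope of $\chi_k$ is at most $2/k$, so (6) gives $\|[L,\chi_k(N)]\|\le C\mathcal J$. Hence $\|Lv\|\le C\mathcal J$.

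The map $U_\varphi=e^{i\varphi V}$ rotates each spin by φ about its own random axis. For $|\varphi|\le1$,

$$\mathbb EU_\varphi=r^N,\qquad 0<r=\tfrac13(1+2\cos\varphi)\le e^{-\varphi^2/4}.\tag9$$

We have $\|LU_\varphi v\|=\|[H^\varphi,v]\|$, where $H^\varphi=U_{-\varphi}H$ has mean $r^2H$. Resampling $\vec\xi_x$ changes only the bonds at $x$, each by at most $C|\varphi J_{xy}|$ in operator norm. It therefore changes $[H^\varphi,v]$ by at most

$$C|\varphi|\sum_y|J_{xy}|\big(\|n_xv\|+\|n_yv\|\big).$$

The Efron–Stein inequality [15] bounds the variance by half the sum over $x$ of the mean squared changes. Thus

$$\mathbb E\|LU_\varphi v\|^2\le C\mathcal J^2(1+\varphi^2k).\tag{10}$$

Now let $h(\varphi)=\langle U_\varphi v,u'\rangle$. Because $\varepsilon V=L'-L$,

$$\varepsilon|h'(\varphi)|\le\|L'u'\|+\|LU_\varphi v\| .$$

Compare $h(0)$ with the average of $h$ over $[0,\varphi_0]$, where $\varphi_0\le1$. By (9), the mean square of that average is at most

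$$\varphi_0^{-2}\iint e^{-(\varphi-\varphi')^2k/8}\,d\varphi\,d\varphi'\le\frac C{\varphi_0\sqrt k}.$$

Using (10) for the difference,

$$\big(\mathbb E|\langle v,u'\rangle|^2\big)^{1/2}\le C(\varphi_0\sqrt k)^{-1/2}+C\frac{\mathcal J}\varepsilon\varphi_0(1+\varphi_0\sqrt k).$$

Put $\zeta=\varepsilon\sqrt k/\mathcal J\ge1$ and $\varphi_0=\zeta^{2/5}/\sqrt k\le1$. The right side is then at most $C\zeta^{-1/5}$. Summing over $j$ proves Theorem 1.

**C)** *A positive commutator.* We now work on the cut tree. The *star* of $y$ consists of $y$ and its children $x$, and we abbreviate $J_x=J_{xy}$. Define

$$m_y=\sum_xn_x,\quad\beta_a=\sum_xJ_xb_a^x,\quad B_y^\dagger=\sum_ag_aS_a^y\beta_a^\dagger,\quad Q_y^\dagger=\sum_ag_ab_a^{y\dagger}\sum_xJ_xS_a^x .$$

Thus $B_y^\dagger$ creates a child and $Q_y^\dagger$ creates the parent. We have $L=\sum_yL_y$, with $L_y=B_y+B_y^\dagger+Q_y+Q_y^\dagger$. On the sector $m_y=m$, the norms of $B_y$ and $Q_y$ are at most $4\sqrt m$ and $4\eta m$.

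Choose a large integer $R$ and set

$$f(m)=\max(0,1-m/R),\quad F_y=f(m_y)B_y^\dagger,\quad A_y=i(F_y^\dagger-F_y),\quad A=\sum_yA_y .$$

Then $\|F_y\|\le4\sqrt R$. We claim that, for suitable $R$ and small η,

$$i[L,A]\ge\tfrac14N-10N_\partial .\tag{11}$$

The left side is twice the Hermitian part of $\sum_yT_y$, where

$$T_y=[L_y,F_y]+\sum_x\big([L_y,F_x]+[L_x,F_y]\big).$$

Let $k_y=n_y+m_y+\sum_xm_x$, so that $\sum_yk_y\le3N$. Each term of $T_y$ changes $k_y$ by 0 or 2 and vanishes on $k_y=0$. If its norm on every sector $k_y=k$ is at most $\delta k$, its sum over $y$ is bounded as a form by $C\delta N$. We estimate the terms in this sense, with constants independent of $R$ and η.

(i) The commutators $[Q_y+Q_y^\dagger,F_y]$ and $\sum_x[Q_x+Q_x^\dagger,F_y]$ are $O(\eta\sqrt R\,k)$, by the norm bounds above. So is $\sum_x[Q_y+Q_y^\dagger,F_x]$. There only the bond $xy$ fails to commute with $F_x$, and its commutator contains a factor $n_x$.

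(ii) Since $S_ab_c=b_c^\dagger S_a=0$ on a single site,

$$[B_y,F_x]=J_x\sum_ag_aS_a^yb_a^xF_x,\qquad[B_x,F_y]=f(m_y)J_x\sum_ag_aS_a^yB_xb_a^{x\dagger}.$$

Their matrix elements between $\psi'$ and ψ are at most $C\eta\|m_x^{1/2}\psi'\|\|n_x\psi\|$ and $C\eta\|n_x\psi'\|\|m_x^{1/2}\psi\|$. By Cauchy–Schwarz the sums over $x$ are $O(\eta k)$.

(iii) The terms that create both a child and a grandchild nearly cancel:

$$[B_y^\dagger,F_x]+[B_x^\dagger,F_y]=J_x\big(f(m_y)-f(m_x)\big)\sum_ag_aS_a^yB_x^\dagger b_a^{x\dagger}.$$

The difference of cutoffs is at most $\min(1,(k+2)/R)$. Also $\sum_x|J_x|\|m_x^{1/2}\psi'\|\le\sqrt{k+2}\,\|\psi'\|$ in the final sector. The sum over $x$ is therefore $O(k/\sqrt R)$.

(iv) We have $[B_y^\dagger,F_y]=(f(m_y-1)-f(m_y))B_y^{\dagger2}=O(k/R)$, and

$$[B_y,F_y]=f(m_y+1)[B_y,B_y^\dagger]+O(k/R).$$

For $|y|<\ell$, use $[\beta_a,\beta_c^\dagger]=\delta_{ac}+O(\eta^2(1+m_y))$ and $S_aS_c=\delta_{ac}n_y-|c\rangle\langle a|$. The last commutator becomes

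$$[B_y,F_y]=D_y+f(m_y+1)Y_y+O\big((\eta^2+1/R)k\big),$$

$$D_y=\sum_a(6-g_a^2)|a\rangle\langle a|_y,\qquad Y_y=\sum_{a,c}g_ag_c\big(|a\rangle\langle c|-|c\rangle\langle a|\big)_y\,\beta_c^\dagger\beta_a .$$

Thus $D_y={\rm diag}(5,5,2)$ on an occupied site. It remains to show that $Y_y$ cannot cancel it.

Write $\psi_c=\langle c|_y\psi$ and $X=\sum_{c,a}|c,a\rangle\otimes\beta_a\psi_c$, where $|c,a\rangle$ labels a parent and a child. Then $\langle Y_y\rangle=\langle X,\mathsf YX\rangle$, with the 9×9 matrix

$$\mathsf Y=\sum_{a,c}g_ag_c\big(|a,c\rangle\langle c,a|-|c,c\rangle\langle a,a|\big).$$

Let Π project onto $\sum_ag_a|a,a\rangle/\sqrt6$. On the span of the $|a,a\rangle$,

$$\mathsf Y+D_{\rm child}=6(1-\Pi).$$

On the span of $|a,c\rangle$ and $|c,a\rangle$, with $d$ the third index,

$$\mathsf Y+D_{\rm child}=g_d^2+\begin{pmatrix}g_a^2&g_ag_c\\g_ag_c&g_c^2\end{pmatrix}\ge1 .$$

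Hence $\mathsf Y\ge-w$, where $w=D_{\rm child}-1+\Pi\ge0$. Apply Cauchy–Schwarz to the sum over children in $w^{1/2}X$, using $\sum_xJ_x^2\le1$. This gives

$$Y_y\ge-\sum_x(D_x-n_x+\Pi_{yx}),\tag{12}$$

where $\Pi_{yx}$ is Π when both sites are occupied and zero otherwise. The same bound holds for $f(m_y+1)Y_y$, since $0\le f\le1$ and both sides commute with $m_y$.

Two of these projectors that share a site satisfy $\|\Pi\Pi'\|=\max_ag_a^2/6=2/3$. At an occupied site with $q\ge1$ occupied neighbours, their sum is therefore at most $1+\frac23(q-1)=\frac13+\frac23q$. The last bound also holds for $q=0$. The occupied sites form a forest, which has at most $N$ bonds. Summing over sites gives $2\sum\Pi_{yx}\le\frac13N+\frac43N$.

Each site is a child of at most one parent, so (12) yields

$$\sum_{|y|<\ell}\big(D_y+f(m_y+1)Y_y\big)\ge N-\tfrac56N-5N_\partial .$$

The errors in (i)–(iv) total at most $C(R^{-1/2}+\eta\sqrt R)N$. Fix $R$, and then $\eta_0$, so that this is at most $N/24$. This proves (11). From now on $R$ is a universal constant.

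**D)** *A weight made of two layers.* Stars whose centres have even depth are disjoint, and so are those whose centres have odd depth. Adding one-site stars with $A_y=0$ at the root and the boundary makes each family a partition. Put

$$G_y=e^{-\theta A_y},\qquad W_\theta=\prod_{y\ \rm odd}G_y\prod_{y\ \rm even}G_y,\qquad\tilde X=W_\theta XW_\theta^{-1}.$$

Let θ be complex with $|\theta|\le1$. We need two bounds that are uniform in $z$ and $\ell$:

$$\|\tilde X\|\le C\|X\|\ \text{ for one-site }X,\qquad\sum_v\|\tilde n_v\psi\|^2\le C\langle N\rangle.\tag{13}$$

The operator $G_y^{\pm1}$ has norm at most $C$. It is the identity outside the invariant subspace $\{n_y=1,\ m_y<R\}$, where its star contains between 1 and $R$ occupied sites. Consequently

$$\sum_{v\in{\rm star}(y)}\|n_vG_y^{\pm1}\psi\|^2\le C\sum_{v\in{\rm star}(y)}\|n_v\psi\|^2.\tag{14}$$

For even $y$, let $G'$ be the product of the odd factors that meet its star. It commutes with $m_y$. On $m_y\le R$ at most $R+1$ of its factors act, so there $G'$, its inverse and its subproducts are bounded by $C$.

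If $X$ acts on one site of this star, then $G_yXG_y^{-1}-X$ is bounded by $C\|X\|$ and supported on $m_y\le R$. The operator $X$ itself meets only one odd factor. This proves the first bound in (13). The same argument gives $\|\tilde A_y\|\le C$ for even $y$.

For the second bound, let $G_{(v)}$ be the odd factor containing $v$. On $m_y\ge R$ we have $\tilde n_v=G_{(v)}n_vG_{(v)}^{-1}$. On $m_y<R$ we start from $\tilde n_v=G'G_yn_vG_y^{-1}G'^{-1}$. We drop the bounded factor $G'G_y$ and remove $G_y^{-1}$ by (14). We then drop the factors of $G'^{-1}$ other than $G_{(v)}^{-1}$, which commute with $n_v$. In both sectors,

$$\sum_{v\in{\rm star}(y)}\|\tilde n_v\psi\|^2\le C\sum_{v\in{\rm star}(y)}\|n_vG_{(v)}^{-1}\psi\|^2 .$$

Summing over even $y$ and applying (14) to the odd stars proves (13). The bound also holds for $\tilde n_v^\dagger$, which is $\tilde n_v$ evaluated at $-\bar\theta$.

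Each term of $L$, $N$, $N_\partial$ and $A$ has an occupation projector on either side. From (7) and (13) we thus obtain

$$|\langle\tilde X\rangle|\le C\langle N\rangle\quad(X=L,N,N_\partial),\qquad|\langle(\partial_\theta W_\theta)W_\theta^{-1}\rangle|\le C_1\langle N\rangle .$$

For the last bound we used $(\partial_\theta W_\theta)W_\theta^{-1}=-\sum_{\rm odd}A_y-\sum_{\rm even}\tilde A_y$. Cauchy's estimate in θ now gives, for these three $X$ and $|\theta|\le1/2$,

$$\langle\tilde X\rangle=\langle X\rangle-\theta\langle[A,X]\rangle+O(|\theta|^2\langle N\rangle).\tag{15}$$

**E)** *Turning growth into decay.* Let a traceless $\psi(s)$ evolve with $-iL-\gamma N-N_\partial$, where $0\le\gamma\le1$. Let $\theta(s)$ be real, with $0\le\theta\le\theta_0$, and put $\phi=W_{\theta(s)}\psi$.

The expectations of $[A,N]$ and $[A,N_\partial]$ are imaginary. Equations (11) and (15) therefore give, with expectations taken in ϕ,

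$$\tfrac12\tfrac d{ds}\|\phi\|^2\le\big(-\tfrac14\theta-\gamma+C\theta^2+C_1|\dot\theta|\big)\langle N\rangle+(10\theta-1)\langle N_\partial\rangle .$$

Choose $\theta_0\le1/10$ with $C\theta_0\le1/20$, and set $\mu=\min(1/(10C_1),\theta_0/4)$. The vector ϕ is traceless, so $\langle N\rangle\ge\|\phi\|^2$. Whenever $|\dot\theta|\le\mu(\theta+\gamma)$, we conclude that

$$\|W_{\theta(t)}\psi(t)\|\le\exp\Big[-\frac1{10}\int_0^t(\theta+\gamma)\,ds\Big]\|W_{\theta(0)}\psi(0)\|.\tag{16}$$

The weight may be changed exponentially fast. This is the origin of the logarithmic time scale.

Consider first the closed system, with $\gamma=0$. Equation (2) is trivial unless $K\le e^{\mu t}$. In that case take $\theta(s)=\theta_0\min(1,e^{\mu(t-s)}/K)$. The weight fixes the empty state, so (13) gives $\|W_{\theta_0}\sigma\|\le C$.

At the final time $\theta=\theta_0/K$, and

$$\|1_{N\le K}W_\theta^{-1}\|=\|W_{-\theta}1_{N\le K}\|\le C .$$

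Indeed, at most $K$ even factors act. They leave $N\le RK$, so at most $RK$ odd factors act, and each factor has norm at most $e^{C/K}$. Letting $\ell\to\infty$ in (16),

$$p_t(K)^{1/2}\le C\exp\Big[-\frac{\theta_0}{10}\Big(t-\frac{\ln K}\mu\Big)\Big].$$

Since $\theta_0\ge4\mu$, this proves (2).

Apply Theorem 1 on the cut trees with $K=(\mathcal J/\varepsilon)e^{\mu t/2}$. Both $Ke^{-\mu t}$ and $\mathcal J^2/(\varepsilon^2K)$ equal $e^{-\mu(t-t_\varepsilon)/2}$, which gives the upper bound in (3). The lower bound follows from (1) and (8) with $\rho=1$.

By (3), $\int_0^\infty e^{t/T_3}M^2dt$ is finite almost surely. Also $|\dot M|\le\|L\sigma\|+\|L'\sigma\|$. A value $|M(t)|=\delta$ therefore keeps $|M|\ge\delta/2$ for a time proportional to δ. Hence $|M(t)|^3=O(e^{-t/T_3})$, which completes Theorem 2.

With relaxation, the weight can be switched on and off completely within one period. Take

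$$\theta(s)+\gamma=\min\big(\gamma e^{\mu s},\gamma e^{\mu(\tau-s)},\theta_0\big),$$

so that $W=1$ at both ends. Equation (16) then bounds the norm of Φ, with the absorbing term, on all traceless operators. Using $M_n\le\|\Phi\|^{2n}$ and letting $\ell\to\infty$ gives the upper bound in (4).

For the lower bound, omit the absorbing term and put $\nu=\langle N\rangle/\|\psi\|^2$. Relaxation contributes $-2\gamma$ times the variance of $N$ to $\dot\nu$, so step A gives $\dot\nu\le16\nu$. Also $\frac d{ds}\ln\|\psi\|^2=-2\gamma\nu$. Integrate these and use Jensen's inequality, $M_n\ge\|\Phi\sigma\|^{2n}$.

This lower bound gives the left side of (5). Together with $M_n\le e^{-2\gamma t}$, it also gives the limit $n\to\infty$. At $\tau=(2/\mu)\ln(1+2\mu/n\gamma)$ we have $\gamma e^{\mu\tau/2}\le\theta_0$. The upper bound in (4) then equals $e^{-4/5}<1/2$, which gives the right side of (5).

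Finally, take $n=1$ and $c_x=\langle\sigma_x^3,\Phi\sigma\rangle$. Since $H$ conserves the total polarization, $\sum_xc_x=e^{-\gamma t}$. Moreover $\sum_xc_x^2\le M_1$, $c_x^2\le\langle n_x\rangle$ and $\sum_x(2z)^{-|x|}\le2$. Two uses of Cauchy–Schwarz and (8) give

$$e^{-\gamma t}\le\sqrt2\,M_1^{1/4}\langle\Omega_{4z^2}\rangle^{1/4}\le\sqrt2\,M_1^{1/4}e^{8zt}.$$

This completes Theorem 3.

These results sharpen the picture of [3]. For $n\gamma\ll1$, Eq. (5) makes the lifetime linear in $n$ up to a logarithm, as the scramblon form of [9] also implies. For $n\gamma\gg1$ the lifetime saturates at the bare relaxation value. The long-time decay rate of $M_1$ stays between $\theta_0/5$ and $32z+4\gamma$, however small γ is. On these networks a Gaussian can therefore describe only an intermediate stage.

Theorems 2 and 3 have limited scope. They require a tree whose coordination, which we have not optimized, is far above that of a molecular crystal. They give orders of magnitude and bounds on rates, not sharp constants. The closed-system result assumes isotropic random fields, and the n-cycle law is proved only for relaxation. We do not derive the Gaussian line shape of ferrocene. For a crystal, Theorem 1 reduces the decay of the echo to a lower bound on unperturbed operator growth, which we do not establish there.

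In summary, the instability proposed in [3] is a provable property of dipolar spins 1/2 on highly branched networks, and it requires no bath. Weakening the static perturbation postpones the loss of the echo only logarithmically. The subsequent decay has a minimum rate fixed by the reversible interaction.

---

[1] W.-K. Rhim, A. Pines and J. S. Waugh, Phys. Rev. B **3**, 684 (1971).

[2] S. Zhang, B. H. Meier and R. R. Ernst, Phys. Rev. Lett. **69**, 2149 (1992).

[3] G. Usaj, H. M. Pastawski and P. R. Levstein, *Dynamically driven irreversibility in many body quantum systems: An experimental approach*, arXiv preprint (March 1998).

[4] R. A. Jalabert and H. M. Pastawski, Phys. Rev. Lett. **86**, 2490 (2001).

[5] C. M. Sánchez et al., Phys. Rev. Lett. **124**, 030601 (2020).

[6] B. V. Fine, T. A. Elsayed, C. M. Kropf and A. S. de Wijn, Phys. Rev. E **89**, 012923 (2014).

[7] T. Schuster and N. Y. Yao, Phys. Rev. Lett. **131**, 160402 (2023).

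[8] T. Mori, Phys. Rev. B **109**, 064311 (2024); T. Yoshimura and L. Sá, arXiv:2501.06183 and arXiv:2509.01585.

[9] Z. Liu and P. Zhang, arXiv:2601.04856.

[10] C.-F. Chen, A. Lucas and C. Yin, arXiv:2303.07386; L. Shou, A. Le, T. Upadhyaya, T. C. Mooney and A. V. Gorshkov, arXiv:2611.18829.

[11] A. Avdoshkin and A. Dymarsky, arXiv:1911.09672; A. W. Harrow, L. Kong, Z.-W. Liu, S. Mehraban and P. W. Shor, arXiv:1906.02219.

[12] B. Nachtergaele, A. Vershynina and V. A. Zagrebnov, Contemp. Math. **552**, 161 (2011).

[13] E. Mourre, Commun. Math. Phys. **78**, 391 (1981).

[14] J. Aguilar and J. M. Combes, Commun. Math. Phys. **22**, 269 (1971); F. Faure and J. Sjöstrand, Commun. Math. Phys. **308**, 325 (2011); S. Dyatlov and M. Zworski, Nonlinearity **28**, 3511 (2015).

[15] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981); J. M. Steele, Ann. Statist. **14**, 753 (1986).
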